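\documentclass[a4paper]{llncs}
\usepackage{times}
\usepackage{amssymb}
\usepackage{amsmath}

\newenvironment{namedefn}[3]{
\par\addvspace{0.4\baselineskip}\fbox{%
\begin{minipage}[t]{0.9\linewidth}%
\begin{tabular}{p{14mm}p{90mm}}
    \multicolumn{2}{l}{{\textsc{#1}}} \\
        \textsl{Input:} & {#2} \\
        \textsl{Task:} & {#3} \\
   \end{tabular}
\end{minipage}}\par\addvspace{0.4\baselineskip}
}
\newcommand{\collapse}{\mathrm{NP}\subseteq\mathrm{coNP/poly}}

\title{Kernel Lower Bounds for the Directed $k$-Chinese Postman Problem and for Exact and Approximate Cycle Packing in Euler Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\begin{document}
\maketitle

\begin{abstract}
\noindent
Gutin, Jones, Sheng and Wahlstr\"om (2014) proved that two problems are fixed-parameter tractable with parameter $k$: the Directed $k$-Chinese Postman Problem, and finding $k$ arc-disjoint cycles in an Euler digraph. They asked whether these problems have polynomial kernels, as their undirected versions do. We prove that neither does, unless $\collapse$. The cycle problem turns out to be WK[1]-complete, which is also evidence against polynomial Turing kernels.

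We then show that allowing a constant-factor error does not help. Under the same assumption, for every constant $\alpha\ge1$, packing arc-disjoint cycles in Euler digraphs has no $\alpha$-approximate kernel of polynomial size. Both results hold when all in-degrees and out-degrees are at most two.
\end{abstract}

\section{Introduction}

A vertex of a digraph is {\em balanced} if it has as many entering arcs as leaving arcs. A digraph is {\em Euler} if it is connected and all its vertices are balanced. We write $\nu(D)$ for the largest number of arc-disjoint directed cycles in $D$. This paper concerns preprocessing for the following two problems, both parameterized by $k$.

\begin{namedefn}{Directed $k$-Chinese Postman Problem ($k$-DCPP)}
{A connected digraph with non-negative integer arc weights, and integers $k$ and $\Omega$.}
{Decide whether the arcs can be covered by $k$ non-empty closed walks of total weight at most $\Omega$.}
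\end{namedefn}

\begin{namedefn}{Arc-Disjoint Cycles in Euler Digraphs ($k$-ADCP-Euler)}
{An Euler digraph $D$ and an integer $k$.}
{Decide whether $\nu(D)\ge k$.}
\end{namedefn}

On general digraphs, deciding whether $\nu(D)\ge k$ is W[1]-hard \cite{Sli}. Gutin, Jones, Sheng and Wahlstr\"om \cite{GJSW} showed that both problems above are nevertheless fixed-parameter tractable, and raised two questions about them. The first was whether an Euler digraph with $\nu(D)<k$ has a feedback arc set of size polynomial in $k$. Galby, Sharma and van der Steenhoven \cite{GSS} recently proved that it does. The second was whether the problems have polynomial kernels. To our knowledge this has remained open.

The undirected results point towards a positive answer. The undirected $k$-Chinese Postman Problem has a polynomial kernel \cite{GMY}, and so does packing $k$ edge-disjoint cycles \cite{BTY}. We show that the answer is negative. A {\em polynomial compression} is a polynomial-time reduction, to any language, whose output has size $k^{O(1)}$; a polynomial kernel is a special case. The class WK[1] was introduced by Hermelin {\em et al.} \cite{HKSWW}, who conjectured that its hard problems have no polynomial Turing kernels.

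\begin{theorem}\label{thm:exact}
The $k$-ADCP-{\sc Euler} is WK[1]-complete and the $k$-DCPP is WK[1]-hard. Neither has a polynomial compression unless $\collapse$. The hardness results hold for Euler digraphs with unit weights and out-degrees at most two.
\end{theorem}

An exact lower bound can often be avoided by accepting a small loss. For example, packing $k$ vertex-disjoint cycles in an undirected graph has no polynomial kernel unless $\collapse$ \cite{BTY}, but Lokshtanov {\em et al.} \cite{LPRS} gave a polynomial $(1+\varepsilon)$-approximate kernel for it for every $\varepsilon>0$. Our main result rules out such kernels for Euler digraphs, whatever the constant.

We use a permissive definition. A {\em polynomial $\alpha$-approximate compression} consists of two polynomial-time algorithms and a function $s$, not necessarily computable, with $|s(y)|\le |y|^{O(1)}$. The first algorithm maps $(D,k)$ to a string $y$ of length $k^{O(1)}$. The second, given $D$, $k$ and $s(y)$, returns at least $\min\{k,\nu(D)\}/\alpha$ arc-disjoint cycles of $D$. A polynomial $\alpha$-approximate kernel in the sense of \cite{LPRS} is the case where $y$ is a reduced instance and $s(y)$ is an optimal solution of it.

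\begin{theorem}\label{thm:approx}
Let $\alpha\ge1$ be any constant. Unless $\collapse$, the $k$-ADCP-{\sc Euler} has no polynomial $\alpha$-approximate compression, even when all out-degrees are at most two.
\end{theorem}

The closest lower bounds we know concern other problems. W{\l}odarczyk and Zehavi \cite{WZ} excluded polynomial kernels for vertex-disjoint and edge-disjoint paths in planar graphs. Two recent preprints \cite{DFVS1,DFVS2} exclude them for {\sc Directed Feedback Vertex Set}, and \cite{DFVS1} observes that this extends to Euler digraphs. We do not use these results.

Theorem \ref{thm:approx} follows from a composition that preserves a gap, which we prove in Section \ref{sec:gap}.

\begin{theorem}\label{thm:comp}
Fix $\alpha\ge1$ and a positive integer $d$. There are an NP-hard promise problem $\mathcal Q$ and a constant $C$ with the following property. Let $n$ be sufficiently large and $R\ge2$. Using advice of length at most $n^C$ that depends only on $n$, one can turn any $R^d$ instances of $\mathcal Q$ of order $n$, in polynomial time, into an Euler digraph $D$ with out-degrees at most two and an integer $k\le Rn^C$ such that
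\begin{itemize}
\item if at least one instance is positive, then $\nu(D)\ge k$;
\item if all instances are negative, then $\nu(D)<k/\alpha$.
\end{itemize}
\end{theorem}

Here an instance of order $n$ has a description of length $n^{O(1)}$.

The obstacle to any composition is the Euler condition. A digraph can be balanced by adding arcs, but doing so separately for each instance makes the parameter grow with the number of instances. We therefore thread the same few balancing paths through all instances in turn. This lets a path escape from one instance into a later one. Our selector gadget prevents it with two kinds of {\em guard} paths. One closes the entrances of the instances before the selected one, and the other closes the exits of those after it. Since escapes only go forwards, this suffices.

For Theorem \ref{thm:comp} there is a second obstacle: an approximate solution can afford to omit the guards. We make the guards redundant, and then join many copies of the construction at random, so that every large packing contains enough guards in some copy.

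Blocking by shared arcs is a standard device in reductions to disjoint paths \cite{EIS,Sli}. Random wiring that makes unintended cycles long appears in the inapproximability proofs of Andrews and Zhang \cite{AZ} and Krivelevich {\em et al.} \cite{KNSVY}. The step from Theorem \ref{thm:comp} to Theorem \ref{thm:approx} is the counting argument of Fortnow and Santhanam \cite{FS}, in the form used by Dell and van Melkebeek \cite{DvM}.

Section \ref{sec:struct} describes the selector and proves its properties. Section \ref{sec:gap} proves Theorem \ref{thm:comp}. Section \ref{sec:main} proves Theorems \ref{thm:exact} and \ref{thm:approx} and gives a consequence for undirected graphs. Section \ref{sec:dis} lists open problems.

Paths and cycles in digraphs are directed, and $[p]=\{1,\dots,p\}$. Parallel arcs are allowed in intermediate constructions.

\section{Structural Results: Boxes and Selectors}\label{sec:struct}

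A {\em box} is an acyclic digraph in which every source has out-degree one, every sink has in-degree one, and all other vertices are balanced. It comes with a set $L$ of {\em lanes}. Each lane has its own source, called its {\em input}, and its own sink, called its {\em output}. The other sources and sinks are the {\em spare inputs} and {\em spare outputs}. There are equally many of each, and this number is the {\em width} of the box.

An acyclic digraph with designated inputs and outputs becomes a box if we attach spare inputs and outputs to its other unbalanced vertices. This creates no new path from an input to an output. The width can be increased further by adding isolated arcs.

A box {\em realizes} a permutation $\pi$ of $L$ if it contains arc-disjoint paths from the input of $\ell$ to the output of $\pi(\ell)$, for all $\ell\in L$. A set $S\subseteq L$ is {\em routable} if there are arc-disjoint paths from the input of $\ell$ to the output of $\ell$, for all $\ell\in S$.

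A {\em crossbar} is a box of width zero that realizes every permutation. The comparator network of bubble sort, with a vertex for each comparator, is a crossbar with $q$ lanes, $O(q^2)$ vertices and out-degrees at most two.

\begin{lemma}\label{lem:normal}
A digraph $D$ whose vertices are all balanced can be turned, in polynomial time, into an Euler digraph $D'$ with out-degrees at most two, no parallel arcs, and $\nu(D')=\nu(D)$.
\end{lemma}
\begin{proof}
Choose a vertex in each component and identify the chosen vertices. This creates no cycle. Replace every vertex of out-degree $q>2$ by a crossbar with $q$ lanes, and subdivide all arcs. Arc-disjoint cycles of $D$ extend through the crossbars. Conversely, as crossbars are acyclic, arc-disjoint cycles of $D'$ give arc-disjoint non-empty closed walks before the replacement, and each of these contains a cycle.\qed
\end{proof}

\begin{lemma}\label{lem:close}
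From a box $B$ with $m$ lanes and width $w$ one can construct, in polynomial time, an Euler digraph $D$ with out-degrees at most two such that $\nu(D)\ge m+w$ if and only if the set of all lanes of $B$ is routable.
\end{lemma}
\begin{proof}
Feed the spare outputs of $B$ into a crossbar. Add a {\em return arc} from the output of each lane to its input, and $w$ return arcs matching the outputs of the crossbar to the spare inputs of $B$.

Every cycle uses a return arc. So in a family of $m+w$ arc-disjoint cycles each cycle uses exactly one, and the cycles through the first $m$ return arcs route all lanes. Conversely, suppose all lanes are routed. Since $B$ is acyclic and its inner vertices are balanced, its unused arcs split into $w$ paths from spare inputs to spare outputs. The crossbar closes each of them into its own cycle. Now apply Lemma \ref{lem:normal}.\qed
\end{proof}

We next define the selector. Let $B_1,\dots,B_R$ be boxes with the same lane set $L$ and the same width $w$. Suppose that $L$ is partitioned into non-empty, linearly ordered {\em classes} $L_0,\dots,L_{\chi-1}$, with indices taken modulo $\chi$. Let $K\ge1$.

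The {\em selector with $K$ stages} has the lanes $L$ and new lanes $a_{x,j}$ and $b_{x,j}$, called {\em guards}, for $0\le x<\chi$ and $j\in[K]$. The guards form $2\chi$ new classes, $\{a_{x,j}:j\in[K]\}$ and $\{b_{x,j}:j\in[K]\}$, each ordered by $j$. We call $(a_{x,j},b_{x+1,j})$ a {\em pair of type $x$}. The digraph is built as follows.

\begin{enumerate}
\item Take $B_1,\dots,B_R$ disjoint. For $i<R$, identify the spare outputs of $B_i$ with the spare inputs of $B_{i+1}$.
\item For each $\ell\in L$, add an arc from a new input of $\ell$ to a new vertex $s_\ell$, and an arc from a new vertex $t_\ell$ to a new output of $\ell$. For each $i\in[R]$, add an {\em entry path} from $s_\ell$ to the input of $\ell$ in $B_i$, and an {\em exit path} from the output of $\ell$ in $B_i$ to $t_\ell$. Both have $2K+1$ arcs. Their even-numbered arcs are {\em marked}, and are called, in order, $e(i,\ell,1),\dots,e(i,\ell,K)$ and $f(i,\ell,1),\dots,f(i,\ell,K)$. The three arguments are the {\em slot}, {\em lane} and {\em stage} of a marked arc.
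\item For each $x$ and $j$, let $E_i$ list the arcs $e(i,\ell,j)$ with $\ell\in L_x$ in increasing order of $\ell$. Define $F_i$ in the same way from the arcs $f(i,\ell,j)$. Using new vertices $p_i,q_i$ and new connecting arcs, form the paths
\begin{align*}
P_{x,j}&:\ \text{input of }a_{x,j},\ p_1,\ E_1,\ p_2,\ \dots,\ E_{R-1},\ p_R;\\
Q_{x,j}&:\ q_1,\ F_2,\ q_2,\ \dots,\ F_R,\ q_R,\ \text{output of }b_{x,j}.
\end{align*}
\item For each $x$ and $j$, add a path $Z_{x,j}$ from the input of $b_{x+1,j}$, through new vertices $z_1,\dots,z_R$, to the output of $a_{x,j}$. For each $i$, add an arc from the vertex $p_i$ of $P_{x,j}$ to $z_i$, and an arc from $z_i$ to the vertex $q_i$ of $Q_{x+1,j}$.
\item Balance the new inner vertices by attaching spare inputs and outputs.
\end{enumerate}

The {\em entry part} of class $x$ consists of the entry paths of $L_x$ and the paths $P_{x,j}$. The {\em exit part} consists of the exit paths of $L_x$ and the paths $Q_{x,j}$. We regard $P_{x,j}$ and $Q_{x,j}$ as having stage $j$. The construction has three properties that we use repeatedly.

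\begin{itemize}
\item[(M1)] A path from an input visits at most one entry part, then either some of the $B_i$ or at most one $Z_{x,j}$, and then at most one exit part. From the entry part of class $x$, the paths $Z_{x,j}$ lead to no exit part other than that of class $x+1$.
\item[(M2)] Inside an entry or exit part, the stage never decreases along a path, and neither does the pair (slot, lane), ordered lexicographically. A path that enters a box through an entry part uses a marked entry arc of every stage. The same holds for the exit part of a path from a box to the output of a lane in $L$.
\item[(M3)] Along a path through the boxes, the slots of its marked entry arcs, the indices of the boxes it visits, and the slots of its marked exit arcs form a non-decreasing sequence.
\end{itemize}

From one marked arc to the next within a part, either the stage or the pair (slot, lane) increases. Hence the selector is acyclic, and so it is a box. Its width is $w+O(RK|L|)$. The term $w$ appears only once, which is the purpose of Step 1.

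Any $i\in[R]$ can be selected. Route $a_{x,j}$ along $P_{x,j}$ to $p_i$ and then along $Z_{x,j}$ from $z_i$. Route $b_{x+1,j}$ along $Z_{x,j}$ to $z_i$ and then along $Q_{x+1,j}$ from $q_i$. These paths are arc-disjoint and avoid the entry and exit paths of slot $i$. Thus:

\begin{itemize}
\item[(M4)] Every permutation realized by some $B_i$ is realized by the selector, with all guards fixed.
\end{itemize}

When some guards are absent, other paths may use their arcs to change lanes. To allow for this, call a set $S$ of lanes {\em weakly routable} if there are arc-disjoint paths, one for each $\ell\in S$, from the input of some $\ell^+$ to the output of some $\ell^-$, where $\ell^-\le\ell\le\ell^+$ all lie in the same class.

\begin{lemma}\label{lem:guards}
Suppose two arc-disjoint paths weakly route a pair $(a_{x,j},b_{x+1,j})$. Then there are $i'\le i$ such that the first path follows $P_{x,j}$ to $p_i$ and $Z_{x,j}$ from $z_i$, and the second follows $Z_{x,j}$ to $z_{i'}$ and $Q_{x+1,j}$ from $q_{i'}$.
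\end{lemma}
\begin{proof}
The first path starts on $P_{x,j^+}$ and ends on $Z_{x,j^-}$, where $j^-\le j\le j^+$. It can reach $Z_{x,j^-}$ only from $P_{x,j^-}$. By (M2), $j^-=j^+=j$ and the path stays at stage $j$, so it has the stated form.

The second path enters the exit part at some stage at least $j$ and finishes at some stage at most $j$. So it also stays at stage $j$. If $i'>i$, both paths would use the arc $z_iz_{i+1}$.\qed
\end{proof}

The next lemma is all we need for exact kernels.

\begin{lemma}\label{lem:exact}
Let $\chi=K=1$, and let $\pi$ be a permutation of $L$. The selector realizes $\pi$ with both guards fixed if and only if some $B_i$ realizes $\pi$.
\end{lemma}
\begin{proof}
One direction is (M4). For the other, take $i'\le i$ from Lemma \ref{lem:guards} and consider the path starting at the input of $\ell\in L$. Its first marked arc has slot at least $i$, since the earlier ones are taken by a guard. If it entered $Z_{0,1}$, it would do so at some $z_h$ with $h>i$. The next arc of $Z_{0,1}$ and the arc of $Q_{0,1}$ leaving $q_h$ are both taken by guards, so this is impossible.

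Hence the path goes through the boxes. Its last marked arc has slot at most $i'$. By (M3), all its marked arcs have slot $i=i'$, and $B_i$ is the only box it visits. Each arc $e(i,\ell,1)$ is therefore the first marked arc of one of the paths, so no path changes lane in the entry part. Likewise each $f(i,\ell,1)$ is the last marked arc of one of the paths, so no path changes lane in the exit part. Thus $B_i$ realizes $\pi$.\qed
\end{proof}

With several classes, one surviving pair of each type is enough to select a box.

\begin{lemma}\label{lem:robust}
Let $\chi\ge2$. Let $S$ be a weakly routable set of lanes of the selector that meets every $L_x$ and contains a pair of every type. Then there are an index $i$ and a set $S'\subseteq S\cap L$, weakly routable in $B_i$, such that $|(S\setminus S')\cap L_x|\le 2K$ for every $x$.
\end{lemma}
\begin{proof}
For each $x$, apply Lemma \ref{lem:guards} to a pair of type $x$ in $S$, and call the resulting indices $i'_{x+1}\le i_x$.

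Consider the path of a lane $\ell\in S\cap L_x$. It starts and ends in class $x$, and $x+1\ne x$. By (M1) it goes through the boxes. By (M2) it uses a marked entry arc at the stage of the chosen pair of type $x$, and this arc has slot at least $i_x$. Similarly it uses a marked exit arc of slot at most $i'_x$. By (M3), it visits only boxes $B_h$ with $i_x\le h\le i'_x$.

Since $S$ meets every class, we obtain $i_x\le i'_x\le i_{x-1}$ for every $x$. Going round the cycle of classes, all these indices equal one value $i$. So every path of $S\cap L$ visits $B_i$ and no other box.

Discard $\ell$ if its path uses a marked arc of a slot other than $i$. Such a path in class $x$ either uses the arc leaving $p_i$ on some $P_{x,j}$, or uses the arc entering $q_i$ on some $Q_{x,j}$. Thus at most $2K$ lanes of $L_x$ are discarded.

For a remaining lane $\ell$, the path stays in slot $i$, so its lane never decreases in the entry part or in the exit part. It enters $B_i$ at a lane of $L_x$ that is at least $\ell^+\ge\ell$. It leaves $B_i$ at a lane of $L_x$ that is at most $\ell^-\le\ell$. These subpaths weakly route the remaining lanes in $B_i$.\qed
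\end{proof}

\section{Proof of Theorem \ref{thm:comp}}\label{sec:gap}

We first turn each instance into a box with a gap. We then nest $d$ levels of selectors, and finally join copies of the resulting box into cycles. Throughout this section, put
\[
\delta=\frac1{7\alpha},\qquad \rho=\frac\delta4,\qquad \sigma=\frac\rho4,
\]
and fix $\varepsilon\le\rho^2/32$ such that $1/\varepsilon$ is a positive integer. Constants may depend on $\alpha$ and $d$, but not on $n$ or $R$.

An instance of $\mathcal Q$ of order $n$ is a graph $H$ of maximum degree at most $\Delta$, whose vertices are partitioned into $n$ non-empty independent {\em groups} of size at most $q$. A {\em selection} is an independent set with at most one vertex in each group. The instance is positive if it has a selection of size $n$. It is negative if every selection has size less than $\sigma n/2$.

For suitable constants $q$ and $\Delta$, this problem is NP-hard. Indeed, by the PCP theorem and parallel repetition \cite{Raz,Fei}, for every $\eta>0$ it is NP-hard to distinguish satisfiable systems of binary constraints from those in which every assignment satisfies less than an $\eta$ fraction. This holds with alphabet size and number of occurrences of each variable bounded in terms of $\eta$. Take $\eta=\sigma/2$. As in \cite{FGLSS}, use a group for each constraint and a vertex for each pair of values satisfying it. Join vertices of different groups when they disagree on a variable.

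We need a standard variant of the high-girth construction of Erd\H{o}s \cite{Erd}. Note that the degree bound does not depend on the girth.

\begin{lemma}\label{lem:aux}
For all $\gamma>0$ and $r\ge1$ there is $\Delta'$ with the following property. For every $g$ there is a simple graph $X$, with edges coloured by $r$ colours, that has maximum degree at most $\Delta'$ and no cycle of length at most $g$, and in which any two sets of at least $\gamma|V(X)|$ vertices are joined by an edge of every colour.
\end{lemma}
\begin{proof}
Take $v$ vertices. Independently make each pair an edge of any given colour with probability $\beta/v$, and a non-edge with the remaining probability. Let $\beta$ be large in terms of $\gamma$ and $r$. By Chernoff's bound and a union bound over at most $r4^v$ choices, with probability tending to one any two disjoint sets of size $\lfloor\gamma v/2\rfloor$ are joined by at least $v$ edges of each colour.

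If $\Delta'$ is large in terms of $\beta$ and $r$, the expected number of edges at vertices of degree above $\Delta'$ is at most $v/10$. The expected number of cycles of length at most $g$ is bounded independently of $v$. So for large $v$ there is an outcome in which deleting fewer than $v$ edges removes both defects.\qed
\end{proof}

\begin{lemma}\label{lem:leaf}
There is a constant $\chi\ge2$ such that an instance $H$ of $\mathcal Q$ of order $n$ can be turned, in polynomial time, into a box with $\chi$ classes of $N$ lanes each. The width is $O(n)$, and $N=\Theta(n)$ is a multiple of $\varepsilon^{-d}$; both depend only on $n$. If $H$ is positive, the set of all lanes is routable. If $H$ is negative, every weakly routable set has fewer than $\sigma\chi N$ lanes.
\end{lemma}
\begin{proof}
Colour the edges of $H$ with $r=2q\Delta$ colours so that edges meeting a common group have different colours. Apply Lemma \ref{lem:aux} with $\gamma=\sigma/(2q)$ and $g=2\Delta'$. The graph $X$ has constant size.

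Create a lane $(U,y)$ for each group $U$ and each $y\in V(X)$. Give it a {\em track} $(u,y)$ for each $u\in U$. Tracks $(u,y)$ and $(u',y')$ {\em conflict} if $uu'$ and $yy'$ are edges of the same colour in $H$ and $X$.

Let $\Lambda$ be the graph on the lanes with an edge for each conflict. By the choice of colours, distinct edges of $\Lambda$ at $(U,y)$ project to distinct edges of $X$ at $y$. Hence $\Lambda$ is simple, has maximum degree at most $\Delta'$, and has no cycle of length at most $2\Delta'$. Assign {\em times} in $[2\Delta']$ to its edges so that adjacent edges have different times.

Represent each conflict by an arc. Each lane has a start vertex, following its input, and an end vertex, preceding its output. Represent each track by a path from the start vertex to the end vertex of its lane, passing through the arcs of its conflicts in order of time. The result is acyclic, and we make it a box.

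Consider a path from an input to an output. It can change tracks only at a conflict arc, and its changes trace a trail in $\Lambda$ with increasing times. This trail has at most $2\Delta'$ edges, so it cannot be closed unless it is empty. Partition the lanes into a constant number $\chi\ge2$ of classes so that distinct lanes at distance at most $2\Delta'$ in $\Lambda$ lie in different classes. Order each class arbitrarily. A path that starts and ends in the same class then follows a single track. So a set of lanes is weakly routable exactly when its lanes have pairwise non-conflicting tracks, and in that case it is routable.

A selection of size $n$ gives such tracks for all lanes. Conversely, suppose at least a $\sigma$ fraction of the lanes have such tracks. For at least $\sigma n/2$ groups $U$, at least a $\sigma/2$ fraction of the lanes $(U,y)$ are among them. Each such group has a vertex $u$ for which $(u,y)$ is used for at least $\gamma|V(X)|$ values of $y$. By the choice of $X$, no two of these vertices are adjacent in $H$. They form a selection of size at least $\sigma n/2$, so $H$ is not negative.

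Finally, take $\chi\varepsilon^{-d}$ disjoint copies, using each cyclic shift of the class names equally often. This makes the classes equal in size. A weakly routable set containing a $\sigma$ fraction of all lanes contains such a fraction in some copy, so both conclusions persist. Pad the width to a value depending only on $n$.\qed
\end{proof}

Place the $R^d$ boxes of Lemma \ref{lem:leaf} at the leaves of a complete $R$-ary tree of height $d$. At each node of height $h\in[d]$, apply the selector to the boxes of its children, with $K_h=\varepsilon^hN$ stages. Let $B^*$ be the box at the root and $L^*$ its lane set. Then $m=|L^*|=\Theta(N)$, and $B^*$ has width $O(RN^2)$. The set $L^*$ and its classes depend only on $n$.

Call $S\subseteq L^*$ {\em rich} if it contains
\begin{itemize}
\item at least $\rho N/2$ lanes from each of the $\chi$ original classes, and
\item for each $h\in[d]$, at least $\rho^2K_h/2$ pairs of each type among the guards introduced at height $h$.
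\end{itemize}

\begin{lemma}\label{lem:nested}
If some instance is positive, then $L^*$ is routable in $B^*$. If all instances are negative, then no rich set is routable in $B^*$.
\end{lemma}
\begin{proof}
The first statement follows from (M4). For the second, start with a routable rich set and apply Lemma \ref{lem:robust} at heights $d,d-1,\dots,1$, descending each time to the selected child. We check that its hypotheses hold.

Put $K_{d+1}=\varepsilon K_d$. Before the application at height $h$, each remaining class has lost at most $2\sum_{h<h'\le d}K_{h'}\le4K_{h+1}$ lanes. So for each $h'\le h$ and each type, the number of remaining pairs introduced at height $h'$ is at least
\[
\rho^2K_{h'}/2-8K_{h'+1}\ \ge\ \rho^2K_{h'}/4\ >\ 0.
\]
At all times, each original class retains at least $\rho N/2-4K_1\ge\sigma N$ lanes. Thus the current set meets every class and contains the required pairs.

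We end at a leaf with a weakly routable set of at least $\sigma\chi N$ lanes. This contradicts Lemma \ref{lem:leaf}.\qed
\end{proof}

A set can be large without being rich, since it may omit all guards. We deal with this by giving each intended cycle several randomly chosen lanes in different copies of $B^*$.

A {\em wiring} with $J$ layers consists of a set of $M=mY$ {\em tokens} and, for each $\lambda\in[J]$, a bijection from the tokens to $[Y]\times L^*$. We call $(\lambda,y)\in[J]\times[Y]$ a {\em site}. Thus each token occupies one lane at one site of each layer. The {\em incidence graph} joins each token to its $J$ sites.

\begin{lemma}\label{lem:wiring}
There is a constant $J\ge2$ such that, for $g=\lceil J/\delta\rceil$ and all sufficiently large $n$, there is a wiring with $M=n^{O(1)}$ even and the following properties.
\begin{enumerate}
\item[(a)] Deleting at most $M/2$ tokens removes all cycles of length at most $2g$ from the incidence graph.
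\item[(b)] Let $T$ be any set of at least $\delta M$ tokens and let $\xi:T\to[J]$ be any function. Then at some site $(\lambda,y)$, the tokens $\tau\in T$ with $\xi(\tau)\ne\lambda$ occupy a rich set of lanes.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose the bijections independently and uniformly at random.

First suppose that each lane of $L^*$ is chosen independently with probability $\rho$. Richness consists of a constant number of conditions. Each asks that a binomial variable of mean $\Omega(m)$ be at least half its mean. So the chosen set fails to be rich with probability at most $e^{-cm}$, for a constant $c>0$ and large $n$.

Now fix $T$ and $\xi$. For all but at most one layer $\lambda$, the set $T_\lambda=\{\tau\in T:\xi(\tau)\ne\lambda\}$ has size at least $\delta M/2=2\rho M$. Its image is a uniformly random subset of $[Y]\times L^*$ of that size. Independent sampling with probability $\rho$ chooses at most $2\rho M$ elements with probability at least $1/2$, and supersets of rich sets are rich. Hence the probability that $T_\lambda$ is rich at no site of layer $\lambda$ is at most
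\[
2(e^{-cm})^Y=2e^{-cM}\le e^{-cM/2}.
\]
There are at most $(J+1)^M$ choices of $T$ and $\xi$. Choose $J$ with $c(J-1)/2\ge\ln(J+1)+1$. Then (b) fails with probability at most $e^{-M}$.

A cycle of the incidence graph with $s\le g$ tokens is specified by its tokens and its layers, in at most $(MJ)^s$ ways. It requires $s$ pairs of tokens to share a site, and the pairs belonging to any one layer are disjoint. For $M\ge4g$ this has probability at most $(2m/M)^s$. So the expected number of such cycles is at most $g(2Jm)^g$. Take $M$ to be the least multiple of $2m$ that is at least $8g(2Jm)^g$. With probability at least $3/4$ there are at most $M/2$ such cycles, and deleting a token from each gives (a).\qed
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:comp}.}
The advice is a wiring from Lemma \ref{lem:wiring}, together with the tokens deleted in (a). Put a copy of $B^*$ at each site. For each undeleted token and each layer $\lambda$, add a {\em link} arc from the output of its lane in layer $\lambda$ to the input of its lane in layer $\lambda+1$, with layers taken modulo $J$. Regard the inputs and outputs belonging to deleted tokens as spare. Call the resulting digraph $G$.

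If some instance is positive, Lemma \ref{lem:nested} gives one cycle for each undeleted token, and these cycles are arc-disjoint. Hence $\nu(G)\ge M/2$.

Suppose all instances are negative, and fix a family of arc-disjoint cycles of $G$. Each of them uses a link, since $B^*$ is acyclic. At most $JM/g\le\delta M$ of them use $g$ or more links.

Consider a cycle with fewer than $g$ links. Replacing each link by the corresponding walk site--token--site gives a closed walk in the incidence graph. By (a), the subgraph $\Theta$ traversed by this walk is a tree. So the walk crosses each edge of $\Theta$ equally often in both directions. In other words, the cycle uses a token's link into a site if and only if it uses that token's link out of the site. It therefore uses all $J$ links of every token in $\Theta$.

Root $\Theta$ at a site and choose a deepest token $\tau$. All sites of $\tau$ other than its parent are leaves of $\Theta$. At each of them, the cycle runs from the input of the lane of $\tau$ to the output of that same lane. Let $\xi(\tau)$ be the layer of the parent.

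Different cycles give different tokens, since they are arc-disjoint. If there were $\delta M$ or more cycles with fewer than $g$ links, (b) would give a routable rich set in some copy of $B^*$, contrary to Lemma \ref{lem:nested}. Hence $\nu(G)<2\delta M$.

It remains to balance $G$. It has $W$ spare inputs and $W$ spare outputs, where $1\le W\le Rn^{O(1)}$, and all its other vertices are balanced. Arrange $W$ copies of $G$ in a ring, identifying the spare outputs of each copy with the spare inputs of the next. A cycle that uses one of the identified vertices must go round the ring. It then passes through one of the $W$ vertices between the last copy and the first, each of which has in-degree one. Every other cycle lies inside one copy. Applying Lemma \ref{lem:normal} therefore gives an Euler digraph $D$ with
\[
W\nu(G)\ \le\ \nu(D)\ \le\ W\nu(G)+W.
\]
Put $k=WM/2\le Rn^{O(1)}$. If some instance is positive, then $\nu(D)\ge k$. If all are negative and $n$ is large enough that $\delta M\ge1$, then $\nu(D)<3\delta MW=6\delta k<k/\alpha$. The construction takes time $R^dn^{O(1)}$ up to a polynomial.\qed

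\section{Proofs of Theorems \ref{thm:exact} and \ref{thm:approx}}\label{sec:main}

WK[1]-hardness is defined through polynomial-time reductions that increase the parameter at most polynomially. We use the following known facts.
\begin{itemize}
\item {\sc Set Cover} parameterized by the size of the universe is WK[1]-complete \cite{HKSWW}. It has no polynomial compression unless $\collapse$ \cite{DLS}.
\item Deciding whether a given nondeterministic single-tape Turing machine with binary alphabet can halt within $k$ steps, parameterized by $k$, is in WK[1] \cite{HKSWW}.
\item There is a polynomial $p$ such that every Euler digraph with $\nu(D)<k$ has a feedback arc set of size at most $p(k)$ \cite{GSS}.
\item If a digraph has a feedback arc set of size $\tau$, one of size $O(\tau\log^2(\tau+1))$ can be found in polynomial time \cite{ENSS}.
\end{itemize}
The last three are needed only for membership in WK[1].

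\medskip
\noindent{\bf Proof of Theorem \ref{thm:exact}.}
Take an instance of {\sc Set Cover} with universe $U$ of size $n$, a non-empty family $\mathcal F$ of distinct subsets, and budget $b\in[n]$. Let $L=U\times\{0,1\}$. For $F\in\mathcal F$, define a box $B_F$ of width zero with lane set $L$. For $u\in F$, the lanes $(u,0)$ and $(u,1)$ pass through a common vertex. Every other lane is a single arc. Thus $B_F$ realizes exactly the permutations that exchange $(u,0)$ and $(u,1)$ for all $u$ in some subset of $F$.

Repeat boxes until their number is a power of two, at most $2^n$. Combine them along a binary tree by selectors with $R=2$ and $K=1$, each time treating all current lanes as one class. We obtain a box $B$ of polynomial size, with at most $2n$ guards and width $O(n^2)$. By Lemma \ref{lem:exact}, $B$ realizes a permutation of $L$ with all guards fixed if and only if some $B_F$ realizes it.

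Connect $b$ copies of $B$ in series along the lanes of $L$. Each copy keeps its own guards and its own spare inputs and outputs. In the last copy, exchange the names of the outputs $(u,0)$ and $(u,1)$ for every $u$.

Suppose all lanes of this box are routed. A guard cannot leave its copy and return, and every path of $L$ crosses every copy. So each copy realizes a permutation allowed by some $B_F$. Every $u$ must be exchanged in some copy, so these $b$ sets cover $U$. Conversely, given a cover by at most $b$ sets, exchange each $u$ at the first set containing it.

Lemma \ref{lem:close} now gives an equivalent instance $(D,k)$ of the $k$-ADCP-{\sc Euler} with $k=O(n^3)$ and out-degrees at most two.

Give every arc of $D$ weight one. If $k$ closed walks cover $D$ with total weight $|A(D)|$, they are arc-disjoint, so $\nu(D)\ge k$. Conversely, the arcs outside $k$ arc-disjoint cycles form balanced components, and an Euler tour of each can be inserted into one of the cycles, as in \cite{GJSW}. So $(D,k,|A(D)|)$ is an equivalent instance of the $k$-DCPP. This proves all the hardness statements.

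For membership, let $(D,k)$ be an instance of the $k$-ADCP-{\sc Euler}. By \cite{GSS,ENSS}, in polynomial time we either conclude that it is positive or find a feedback arc set of size $w=k^{O(1)}$. Replace vertices by crossbars as in Lemma \ref{lem:normal}. Cutting the feedback arcs then gives a box with $w$ lanes, width zero, and out-degrees at most two. The value $\nu(D)$ is the largest number of cycles in a permutation realized by this box.

Fix a decomposition of the box into $w$ paths. Every other decomposition is obtained by {\em switching} the pairing of entering and leaving arcs at some vertices of out-degree two. Each such vertex acts as a transposition of the fixed paths, and these transpositions are multiplied in topological order.

Any realizable permutation needs at most $\binom w2$ switches. Indeed, if the same two paths of a decomposition meet at two switched vertices, undoing both switches leaves the permutation unchanged.

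A nondeterministic machine can store the permutation on its tape and the last switched vertex in its state. It repeatedly chooses a later vertex and applies its transposition, at most $\binom w2$ times, and then halts if the permutation has at least $k$ cycles. The machine has size polynomial in $|D|$ and needs $w^{O(1)}$ steps. Hence the problem is in WK[1].\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:approx}.}
Suppose there is a polynomial $\alpha$-approximate compression whose strings $y$ have length at most $k^c$ for $k\ge2$, where $c$ is a positive integer. Apply Theorem \ref{thm:comp} with $d=2c+1$, taking $C$ to be an integer. Put $R=n^C$ and $t=R^d$.

The composition followed by the compression maps each $t$-tuple of instances of order $n$ to a string $y$ of length at most $R^{2c}<t$. So there are at most $2^t$ possible strings.

Let $\mathcal U$ be any non-empty set of negative instances of order $n$. Some $y$ is the image of at least $2^{-t}|\mathcal U|^t$ tuples in $\mathcal U^t$. At least half of the members of $\mathcal U$ must occur in these tuples. Remove them and repeat. We obtain a list of $n^{O(1)}$ strings such that every negative instance occurs in an all-negative tuple whose image is on the list.

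Use as advice the wiring, this list, and $s(y)$ for each $y$ on it. Given an instance $H$ of order $n$, guess a $t$-tuple of instances of order $n$ containing $H$, and compute $(D,k)$ and $y$. Accept if $y$ is on the list and the second algorithm of the compression, given $s(y)$, returns fewer than $k/\alpha$ cycles.

If $H$ i{}s negative, some guess gives a listed $y$ and $\nu(D)<k/\alpha$, so we accept. If $H$ is positive, every guess gives $\nu(D)\ge k$, so at least $k/\alpha$ cycles are returned and we reject. Since $\mathcal Q$ is NP-hard, this shows $\mathrm{coNP}\subseteq\mathrm{NP/poly}$, which is equivalent to $\collapse$.\qed

\medskip
The exact construction also applies to undirected graphs.\begin{corollary}\label{cor:edp}
{\sc Edge-Disjoint Paths} with $k$ terminal pairs is WK[1]-hard, and has no polynomial compression unless $\collapse$. This holds even for undirected graphs of maximum degree four in which the terminals are distinct vertices of degree one and all other degrees are even.
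\end{corollary}
\begin{proof}
Take the box from the proof of Theorem \ref{thm:exact}. Add the crossbar of Lemma \ref{lem:close}, replace vertices of out-degree above two by crossbars, and subdivide all arcs. Use the $k$ pairs that the return arcs would join, and forget the directions.

As in the argument of Vygen \cite{Vyg}, this does not change the answer. Order the vertices topologically, with sources first and sinks last. Every prefix containing all sources and no sink is left by exactly $k$ edges, and every edge leaves such a prefix. Each of $k$ edge-disjoint paths must cross each of these cuts, so it does so exactly once and in the forward direction. Hence the paths are directed.\qed
\end{proof}

\section{Discussions}\label{sec:dis}

Theorem \ref{thm:approx} covers every constant ratio, but the exponent in Lemma \ref{lem:wiring} grows with $\alpha$. We do not know how fast the ratio must grow with $k$ before a polynomial approximate kernel exists. In particular, is there one with ratio polylogarithmic in $k$?

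Our membership proof applies only to the cycle problem. For the $k$-DCPP with arbitrary weights we have shown WK[1]-hardness, and membership in WK[1] remains open.

Finally, our selector depends on paths having prescribed ends, and has no obvious counterpart for cuts. Does {\sc Feedback Arc Set} have a polynomial kernel on Euler digraphs?

\end{document}
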